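\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\title{Finite BPS chambers in higher rank on closed punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A triangulated punctured surface and an integer $N$ define a Fock--Goncharov quiver, the expected BPS quiver of a class $\mathcal S$ theory of type $A_{N-1}$. A \textit{finite chamber} is given by a central charge with finitely many stable representations. We construct finite chambers for every $N\geq3$ and every closed surface with at least two punctures, including the theories $T_N$. More precisely, we show that suitable triangulations have linear maximal green sequences. For $N=3$, a single puncture is enough.
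\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fock and Goncharov \cite{FG} attach a quiver $Q_N(T)$ to an ideal triangulation $T$ of a surface. Its mutation class appears in several subjects:\\
- cluster coordinates on spaces of $PGL_N$-local systems, see \cite{FG,GS};\\
- for $N=2$, saddle connections of quadratic differentials with poles, see \cite{BS};\\
- BPS spectra of the four-dimensional theories of class $\mathcal S$, see \cite{A1,A2,Xi}.

BPS states are the stable representations of the quiver for a central charge. When there are finitely many of them, they can be listed by mutations, and wall-crossing then determines the BPS indices for all other central charges. It is therefore a basic problem to know which theories have a finite chamber.

For $N=2$, Alim, Cecotti, C\'ordova, Espahbodi, Rastogi and Vafa found finite chambers for surfaces with boundary and for punctured spheres and tori \cite{A1}. They also treated the theory $T_3$ \cite{A2}, where $T_N$ denotes the theory of the sphere with three punctures.

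A finite chamber gives a maximal green sequence. The converse can fail, because the order of the mutations need not be the order of the phases of any central charge \cite{Ig}. Maximal green sequences for $N=2$ and closed surfaces with several punctures are constructed in \cite{Bu,BM}. In higher rank, Xie \cite{Xi} proposed sequences for many surfaces, among them one of length $2N(N-1)^2$ for $T_N$. Goncharov and Shen \cite{GS} proved that reddening sequences, a weaker notion, exist for every $N$ when there are at least two punctures. To our knowledge, no central charge with a finite spectrum was known for general $N$, even for $T_N$.

In this paper, we construct such central charges for all $N$, in every genus and for every number of punctures at least two.

\section{Statement of main results}

\subsection{Linear maximal green sequences}

Quivers are finite and have no loops or $2$-cycles. Let $I$ be the vertex set of a quiver $Q$. We identify $I$ with the standard basis of $\Z^I$, and we set $\langle v,w\rangle=\#\{v\to w\}-\#\{w\to v\}$.

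A \textit{seed} is a basis $(c_v)_{v\in I}$ of $\Z^I$. Its quiver is given by the numbers $\langle c_v,c_w\rangle$. The mutation at $k$ is
\begin{equation}\label{mut}
c_k\mapsto-c_k,\qquad c_v\mapsto c_v+[\langle c_k,c_v\rangle]_+\,c_k\quad(v\neq k),
\end{equation}
where $[b]_+=\max(b,0)$. It is \textit{green} if $c_k\in\N^I$. Along a sequence of green mutations from the standard seed, each $c_v$ lies in $\N^I$ or in $-\N^I$. This is sign coherence \cite{DWZ}. The sequence is a \textit{maximal green sequence} if it ends with all vectors in $-\N^I$. The last seed is then the negative of the standard one, up to order.

\begin{defn}
A \textit{line} is a family of linear forms $x=a-tm$, $t\in\R$, where $a\in\R^I$ and $m\in\R_{>0}^I$. The \textit{slope} of a nonzero $c\in\N^I$ is $a(c)/m(c)$, the time at which $x(c)$ vanishes. A maximal green sequence is \textit{linear} if, for some line, the vectors at which it mutates have strictly increasing slopes.
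\end{defn}

\subsection{Fock--Goncharov quivers}

Let $S$ be a closed oriented surface of genus $g$ with $\mu\geq1$ punctures, where $2g-2+\mu>0$. Let $T$ be an ideal triangulation without self-folded triangles. Throughout, $N\geq3$.

In each triangle, choose a corner and consider the points $(k,i)$, $0\leq i\leq k\leq N$, of the regular subdivision. Here $k$ is the distance to the corner and $i$ increases counterclockwise around it. Remove the three corners and draw the arrows
\[
(k,i)\to(k,i+1)\to(k+1,i+1)\to(k,i),\qquad 0\leq i<k<N.
\]
The result does not depend on the corner. Gluing the triangles and cancelling $2$-cycles gives $Q_N(T)$. It has \textit{edge vertices} and \textit{face vertices}. Its mutation class depends only on $S$ and $N$.

\begin{defn}
We call $T$ a \textit{star triangulation} if there is a set of punctures, the \textit{centers}, such that every triangle has exactly one corner at a center. The edges ending at a center are \textit{radial}. The others are \textit{rim edges}.
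\end{defn}

Star triangulations exist whenever $\mu\geq2$. Indeed, $S$ is obtained by gluing in pairs the sides of a polygon with $2(2g+\mu-2)$ sides so as to get $\mu-1$ vertices. Put the last puncture inside the polygon and join it to all the corners.

\begin{thm}\label{main}
For every $N\geq3$ and every star triangulation $T$, the quiver $Q_N(T)$ has a linear maximal green sequence.
\end{thm}

A \textit{central charge} is an additive map $Z:\Z^I\to\mathbb C$ sending the vertices to the upper half-plane. A representation is \textit{stable} if its proper nonzero subrepresentations have smaller phase. Representations of a quiver with potential are assumed finite-dimensional and nilpotent.

\begin{cor}\label{cor}
Let $N\geq3$ and $\mu\geq2$, and let $T$ be a star triangulation of $S$. For every nondegenerate potential on $Q_N(T)$, there is a central charge with only finitely many stable representations. None of them has self-extensions. In particular, the quiver of $T_N$ has a finite chamber for every $N$.
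\end{cor}

We allow all central charges of the quiver. We do not claim that ours are attained on the Coulomb branch of the physical theory.

For $N=2$, closed surfaces with one puncture have no maximal green sequence \cite{La}. Fraser and Pylyavskyy \cite{FP} showed that the cluster structure of these surfaces behaves differently in higher rank. The same is true for finite chambers.

\begin{prop}\label{three}
If all punctures have valency at least $3$ in $T$, then $Q_3(T)$ has a linear maximal green sequence. In particular, this holds for every triangulation of a closed surface with one puncture.
\end{prop}

The case $\mu=1$, $N\geq4$ is left open. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 7, and Proposition \ref{three} in Section 3.

The remaining sections are organized as follows.\\
- In Section 3, we describe the mutations produced by a line, allowing several coordinates to vanish at once.\\
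- In Section 4, we realize a flip, and the reversal of a triangle, along lines.\\
- In Section 5, we follow a line along which all the edges at a puncture change sign. This is the main local computation.\\
- In Section 6, we assemble these pieces on a highly symmetric cover of $S$.\\
- In Section 7, we descend from the cover to $S$.

\section{Mutations along a line}

\subsection{Runs}

A \textit{state} is a linear map $x$ from $\Z^I$ to the affine functions of a time $t$. Lines are states. The functions $x(c_v)$ are the \textit{coordinates} of the seed $(c_v)$. A state is \textit{generic} if two linearly independent vectors of $\Z^I$ never vanish at the same time. Generic states are dense.

Start from a seed whose coordinates are positive at some time. Let time increase, and mutate at a vertex whenever its coordinate reaches zero. For a generic state, this defines a finite or infinite sequence of mutations, the \textit{run}. This is the mutation method of \cite{A2}.

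For a generic line, we start from the standard seed at $t\ll0$. A coordinate which reaches zero is decreasing, so all mutations are green by sign coherence. If the run is finite, the last coordinates are positive for all large $t$, so the last vectors lie in $-\N^I$. Thus \textit{a finite run of a generic line is a linear maximal green sequence}.

\begin{defn}
A state $x$ \textit{leads} from a seed $\sigma$ to a seed $\sigma'$ on $[t_0,t_1]$ if:\\
(i) the coordinates of $\sigma$ at $t_0$ and those of $\sigma'$ at $t_1$ are positive;\\
(ii) there are finitely many mutation sequences from $\sigma$ to $\sigma'$, up to relabelling, such that the run on $[t_0,t_1]$ of any generic state close to $x$ is one of them.
\end{defn}

This is an open condition on $x$, and consecutive intervals can be concatenated. Suppose that the sequences in (ii) only mutate in a subset $M\subset I$. The other vectors then change by bounded combinations of the vectors of $M$. Hence the conclusion persists for all states which are close to $x$ on $M$ and whose other coordinates are large enough on $[t_0,t_1]$. We say that these other vertices are \textit{frozen}.

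\subsection{Reflection in a cycle}

Consider a full subquiver which is an oriented cycle $v_1\to\dots\to v_\ell\to v_1$. We write vectors and vertices with the same letter. The cycle is \textit{balanced} if $\sum v_i$ lies in the kernel of $\langle\cdot,\cdot\rangle$. In that case, for each vertex $w$ outside the cycle, there are unique integers $n_i(w)$ such that
\[
n_i(w)-n_{i+1}(w)=\langle v_i,w\rangle,\qquad\min_i n_i(w)=0 .
\]
The next lemma is the tropical form of a construction of \cite{Bu} and \cite[Section 7]{GS}, see also \cite{IIO}.

\begin{lem}\label{refl}
A balanced cycle has a maximal green sequence which, after relabelling, preserves the whole quiver and acts by
\[
v_i\mapsto-v_{i+1},\qquad w\mapsto w+\sum_i n_i(w)v_i .
\]
\end{lem}

\begin{proof}
We allow $\ell=2$, meaning two non-adjacent vertices whose sum is in the kernel. In this case, mutate at both vertices and exchange them.

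For $\ell\geq3$, fix $w$ and put $b=\langle v_1,w\rangle=n_1-n_2$. Mutate at $v_1$. We get a balanced cycle $v_1+v_2,v_3,\dots,v_\ell$. The vector $w$ becomes $w+[b]_+v_1$, and its integers are $\min(n_1,n_2),n_3,\dots,n_\ell$. The integers of $-v_1$ are $1,0,\dots,0$.

Apply the lemma to the shorter cycle. The first vertex now carries $v_2$, the last one carries $-v_1-v_2$, and $w$ has become
\[
w+n_1v_1+\min(n_1,n_2)v_2+\sum_{i\geq3}n_iv_i .
\]
Mutate again at the first vertex. This restores the quiver, and adds $v_2$ to the last vertex and $[-b]_+v_2$ to $w$. We obtain the stated formula.
\end{proof}

We call this operation the \textit{reflection} in the cycle. If all coordinates on the cycle are equal to $y$, it replaces them by $-y$ and adds $d(w)y$ to the coordinate of $w$, where $d(w)=\sum n_i(w)$. If the only arrows between $w$ and the cycle are $v_j\to w\to v_i$, then $d(w)$ is the number of steps from $v_i$ to $v_j$ along the cycle.

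\begin{lem}\label{event}
Suppose that the coordinates of $\sigma$ are nonnegative at time $t_0$, and that those which vanish are strictly decreasing. Suppose that the corresponding full subquiver $J$ is a disjoint union of isolated vertices and balanced cycles. Then, on a small interval around $t_0$, the state leads from $\sigma$ to the seed obtained by mutating at the isolated vertices and reflecting in the cycles.
\end{lem}

\begin{proof}
The quiver $J$ has finite cluster type \cite{FZ}, so it has finitely many green sequences. Along them, the coordinates outside $J$ stay positive near $t_0$. Hence a nearby generic run only mutates in $J$. It mutates at decreasing coordinates, so it is a green sequence of $J$. At the end of the interval, all nonzero nonnegative combinations of the initial vectors of $J$ are negative, so the sequence is maximal.

All maximal green sequences of $J$ end at the same seed of $J$. They therefore end at the same seed of the whole quiver, by the extension theorem for periodicities \cite{Nk}. Lemma \ref{refl} provides one of them.
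\end{proof}

We call such a time an \textit{event}. To show that a state leads from $\sigma$ to $\sigma'$, it is enough to exhibit finitely many events, with positive coordinates between them.

\begin{proof}[Proof of Proposition \ref{three}]
The edge vertices of $Q_3(T)$ form disjoint balanced cycles, one around each puncture. Each triangle contains one face vertex. Let all edge vertices have coordinate $X$ and all face vertices coordinate $Y$.

Reflecting in all the cycles gives $(X,Y)\mapsto(-X,Y+3X)$. Mutating at all face vertices cancels the old cycles and creates the arrows $(2,0)\to(2,2)$ at each corner. It also creates arrows along the edges, which cancel between adjacent triangles. The result is $Q_3(T)$ again, with the two vertices of each edge exchanged, and $(X,Y)\mapsto(X+Y,-Y)$.

Starting from $(-t,6-t)$, these two events alternate at the times $0,\frac32,2,\frac{12}5,3,6$. They produce
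\[
(t,6-4t),\ (6-3t,4t-6),\ (3t-6,12-5t),\ (6-2t,5t-12),\ (2t-6,6-t),\ (t,t-6).
\]
The last coordinates are increasing, so nearby generic lines have finite runs.
\end{proof}

\section{Flips and triangles}

In Sections 4 and 5, time is denoted by $\tau$.

\subsection{Flips}

Consider two adjacent triangles forming a quadrilateral with four distinct sides. Label their points by quadruples $(p,q,l,r)$ of nonnegative integers with sum $N$ and $lr=0$, the diagonal being $l=r=0$.

By \cite[Section 10]{FG}, the flip is a composition of layers of mutations, indexed by $n=0,\dots,N-2$. Layer $n$ mutates at the pairwise non-adjacent points $u$ with $p,q\geq1$ and $l+r=n$, and renames them $u+(-1,-1,1,1)$. At that moment, the arrows leaving $u$ go to
\[
u+(0,-1,0,1)\quad\text{and}\quad u+(-1,0,1,0).
\]

\begin{lem}\label{flip}
Give the coordinate $-\tau$ to the diagonal and $1$ to the face vertices of the quadrilateral, and freeze the rest. On $[-1,N-1]$, this state leads to the seed of the flipped triangulation.

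The new diagonal has coordinate $\tau-(N-2)$ and the new face vertices have coordinate $1$. At each end of the old diagonal, consider the side which follows it counterclockwise. Its vertex at distance $k$ from this end gains $k-1-\tau$. The two other sides are unchanged.
\end{lem}

\begin{proof}
We claim that layer $n$ is an event at time $n$, with coordinates $n-\tau$. This is true for $n=0$. Let $u=(p,q,l,r)$ with $l+r=n\geq1$, and assume the claim for the previous layers.

The point $u$ gains $n-1-\tau$ from $(p,q+1,l,r-1)$ if $p,r\geq1$. It gains the same amount from $(p+1,q,l-1,r)$ if $q,l\geq1$. If $l,r\geq1$, it was created with coordinate $\tau-(n-2)$. It therefore reaches $n-\tau$, $1$ or $\tau-(N-2)$, according to whether two, one or none of $p,q$ are positive. If $lr=0$ and $p,q\geq1$, it starts at $1$ and reaches $n-\tau$.

The remaining points lie on the sides, where the same rule gives the stated gains. All coordinates are positive between consecutive integer times.
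\end{proof}

\subsection{Triangles}

The mutations below are of the kind used in \cite{GS} for the Sch\"utzenberger involution. We need to know that they follow a line with equal speeds.

\begin{lem}\label{tri}
Give the coordinate $2i-k-\tau$ to each face vertex $(k,i)$ of a triangle, and freeze the rest. On $[-N,N]$, this state leads to a seed in which these vertices have strictly increasing coordinates.
\end{lem}

\begin{proof}
We use height functions, as in \cite{Sp}. Let $H:\Z^2\to\Z$ differ by $1$ at adjacent points. Orient the horizontal edges ($k$ fixed) toward their higher end and the vertical edges toward their lower end. In each unit square with heights $h,h+1,h+2,h+1$, add an arrow from the horizontal neighbor of the lowest corner to its vertical neighbor.

A local minimum has four neighbors in this quiver, and its outgoing arrows are horizontal. Inspecting the four squares around it shows that mutating there amounts to raising it by $2$.

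Put $D=k-1-i$. The face vertices span a full subquiver of the quiver of $H=-D$. At each integer time $s$, raise all points with $|s|\leq D$ and $s\equiv D \pmod 2$. They have height $s$ and their neighbors have height $s+1$. A raised point which is not a face vertex is adjacent to at most one face vertex, so it does not affect our subquiver.

We check by induction that $(k,i)$ has coordinate $i(s-\tau)$ when it is mutated at time $s$. For $s=-D$, it has only gained from $(k,i-1)$, and
\[
(2i-k-\tau)+(i-1)(s-1-\tau)=i(s-\tau).
\]
For later mutations, it has gained from both horizontal neighbors, and
\[
-i(s-2-\tau)+(i-1)(s-1-\tau)+(i+1)(s-1-\tau)=i(s-\tau).
\]
Its final coordinate is $-i(D-\tau)+(i-1)(D+1-\tau)=\tau-D+i-1$. These formulas also show that all coordinates are positive between the events.
\end{proof}

\section{Crossing a puncture}

Let $P$ be a puncture of valency $\nu\geq3$. Assume that each triangle at $P$ has three distinct corners, and that the $\nu$ sides opposite to $P$ are distinct edges. In these triangles, we measure $k$ from $P$.

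The points at distance $k\leq N-1$ form a balanced cycle, whose sum we denote by $C_{P,k}$. Their union is the \textit{star} of $P$. It consists of radial vertices and face vertices. The points $(N,i)$ form the \textit{rim}.

\begin{prop}\label{pop}
Give the coordinate $-\tau$ to the radial vertices and $1$ to the face vertices of the star, and freeze the rest. On $[-1,N-1]$, this state leads to a seed with the same quiver $Q_N(T)$. The radial vertices end with coordinate $\tau-(N-2)$ and the face vertices with coordinate $1$. The rim vertex $(N,i)$ gains $N-1-i-\tau$.
\end{prop}

\begin{proof}
\textit{Step 1: rings.} At each stage, the star and the rim are partitioned into rings $1,\dots,N$. Initially, ring $k$ is the set of points at distance $k$. Each ring $k\leq N-1$ is an oriented cycle. The arrows between rings $k$ and $k+1$ form a closed zigzag
\[
v_j\to w_j\to v_{j-1},
\]
where the $v_j$ are some vertices of ring $k$ and the $w_j$ are some vertices of ring $k+1$, both in cyclic order. No other arrow touches the rings $k\leq N-1$, so these cycles are balanced.

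We say that $v_j$ is linked outward and $w_j$ is linked inward. A vertex has type $A$ if it is linked only outward, $B$ if it is linked only inward, and $F$ if it is linked both ways.

Let $0\leq2n\leq N-2$. We claim that, just before time $n$, each ring $k\leq N-1$ consists of $\nu$ copies of a word, with the following coordinates.
\[
\begin{array}{l|l|l}
\text{ring}&\text{word}&\text{coordinates}\\ \hline
k\leq2n,\ k\text{ even}&F^{k/2}&2\tau-2n+1\\
k\leq2n+1,\ k\text{ odd}&(AB)^{(k-1)/2}A&n-\tau\\
k\geq2n+2&(AB)^nA\,F^{k-2n-1}&A:\ n-\tau,\quad B:\ \tau-n+1,\quad F:\ 1
\end{array}
\]
A subword $(AB)^nA$ in a ring $k\geq2n+1$ is called a \textit{block}. The claim includes three further properties.

(a) For a vertex of an even ring $k\leq2n$, the numbers $d$ relative to the two adjacent rings add up to $4$.

(b) For $2n+1\leq k\leq N-2$, the blocks of rings $k$ and $k+1$ correspond to each other. The $j$-th $A$ of a block of ring $k$ is linked to the two neighbors of the $j$-th $A$ of the corresponding block.

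(c) The linked vertices of ring $N$ are the rim vertices $(N,i)$ with $n<i<N-n$, together with $n$ vertices of coordinate $\tau-n+1$ inserted at each radial edge. The $n+1$ letters $A$ of a block of ring $N-1$ are linked to the consecutive pairs in the list formed by $(N,N-1-n)$, these $n$ vertices, and $(N,n+1)$. The other unfrozen vertices of ring $N$ have coordinate $1$.

For $n=0$, this is the definition of $Q_N(T)$, the radial vertices being the letters $A$.

\medskip
\textit{Step 2: the event at time $n$, when $2n+2\leq N-1$.} We reflect in the odd rings $k\leq2n+1$, and we mutate at all letters $A$ of the rings $2n+2,\dots,N-1$. There are no arrows between these pieces.

Let $u$ be such a letter in ring $k$. Its arrows are $a\to u\to a'$ in ring $k$ and $w'\to u\to w$ with $w,w'$ in ring $k+1$. The mutation reverses them and creates
\[
a\to a',\qquad w'\to w,\qquad a\to w,\qquad w'\to a'.
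\]
If $a$ has type $F$, the arrow $a\to w$ cancels an arrow of the zigzag. If $a$ has type $B$, it cancels an arrow created by the preceding $A$. The arrow $w'\to a'$ disappears in the same way. If $k\leq N-2$, then by (b) there is a letter $A$ between $w$ and $w'$, and its mutation cancels $w'\to w$. Consequently $a\to a'$ survives only for $k=2n+2$.

Thus $u$ moves to ring $k+1$, between $w$ and $w'$. It becomes a letter $B$, linked to $a$ and $a'$, with coordinate $\tau-n$. Moreover $a'$ and $w$ gain $n-\tau$. The effect on each ring is as follows.

- In a ring $2n+3\leq k\leq N-1$, the old letters $B$ and the two letters $F$ next to each block lose their inward links. They become the letters $A$ of a block $(AB)^{n+1}A$, and they all have coordinate $n+1-\tau$. Property (b) is preserved.

- In ring $N$, the old inserted vertices reach the coordinate $1$ and are unlinked. The rim vertices $(N,n+1)$ and $(N,N-1-n)$ are unlinked as well, and the second one gains $n-\tau$. This gives (c) for $n+1$.

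- Ring $2n+2$ shrinks to its old letters $B$ and $F$, now all linked both ways. Relative to ring $2n+1$, they have $d=2$ and $d=1$ respectively. Their coordinates become
\[
(\tau-n+1)+3(n-\tau)=1+2(n-\tau)=2n+1-2\tau .
\]
If $2n+3\leq N-1$, they have $d=2$ and $d=3$ respectively relative to ring $2n+3$. This gives (a).

- By (a), the even rings $k\leq2n$ also get the coordinate $2n+1-2\tau$. The odd rings $k\leq2n+1$ get $\tau-n$.

\medskip
\textit{Step 3: the event at time $n+\frac12$.} We reflect in the even rings $k\leq2n+2$, whose coordinates become $2\tau-2n-1$. All their vertices are linked both ways, so each vertex linked to one of them has $d=1$. The vertices of the odd rings $k\leq2n+1$, and the newly arrived vertices of ring $2n+3$, are each linked to exactly one of them. Their coordinate changes from $\tau-n$ to $n+1-\tau$.

If $2n+4\leq N$, this is the claim for $n+1$. All the coordinates listed are positive between the events.

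\medskip
\textit{Step 4: the middle event.} Put $\tau_*=(N-2)/2$. If $N=2n+3$, the event at $\tau_*$ is that of Step 3.

If $N=2n+2$, the event at $\tau_*=n$ consists only of the reflections in the odd rings. The odd rings get $\tau-n$ and the even rings get $2n+1-2\tau$. The inserted vertices of ring $N$ have $d=2$ and get $n+1-\tau$. The only linked rim vertices are the points $(N,n+1)$, which have $d=1$ and gain $n-\tau$.

In both cases, the event preserves the quiver and replaces every unfrozen coordinate $y(\tau)$ by $y(N-2-\tau)$.

\medskip
\textit{Step 5: the second half.} The mirror symmetry of the star in a radial edge reverses its arrows. By induction it preserves the rings, the types and the unfrozen coordinates at every stage above. Now each of our events is undone by the same event performed in the opposite quiver. For mutations this follows from \eqref{mut}. For reflections it holds because the numbers $d$ do not change when all arrows are reversed.

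Hence, after $\tau_*$, the unfrozen coordinates retrace their history, with $\tau$ replaced by $N-2-\tau$. The same mutations are performed in reverse order, and reflections do not change the quiver. We therefore return to $Q_N(T)$, with the coordinates $\tau-(N-2)$ and $1$.

Finally, when Step 2 is undone at time $N-2-n$, the rim vertex $(N,n+1)$ gains $N-2-n-\tau$. Together with Steps 2 and 4, this shows that each $(N,i)$ gains $N-1-i-\tau$ exactly once.
\end{proof}

\begin{ex}
For $N=3$, each triangle contributes two radial vertices and one face vertex. The events at $0,\frac12,1$ give
\[
(-\tau,-\tau,1),\quad(\tau,\tau,1-2\tau),\quad(1-\tau,1-\tau,2\tau-1),\quad(\tau-1,\tau-1,1).
\]
\end{ex}

\section{Regular star triangulations}

\subsection{A symmetric cover}

The rim edges of a star triangulation $T$ form a cellular map $\mathcal M$ on $S$, with one center in each face. Such a map is encoded by a transitive action of $\Pi=\Z*\Z/2$ on its oriented edges.

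Let $G$ be the quotient of $\Pi$ by the subgroup acting trivially on the oriented edges of both $\mathcal M$ and the tetrahedron. The action of $\Pi$ on $G$ defines a map $\widetilde{\mathcal M}$ on a closed surface $\widetilde S$, and $G$ acts simply transitively on its oriented edges by automorphisms. The projection $\widetilde S\to S$ is a Galois cover with group $\Gamma\subset G$, unramified away from the punctures. Let $\widetilde T$ be the lift of $T$.

Since $\widetilde{\mathcal M}$ covers the tetrahedron, each of its edges has two distinct ends and borders two distinct faces. All its vertices and faces have degree at least $3$. Thus Lemma \ref{flip} applies to every rim edge of $\widetilde T$, and Proposition \ref{pop} to every center. Flipping all rim edges gives the star triangulation of the dual map, which has the same properties.

The stars of the centers are pairwise disjoint and non-adjacent, and so are the interiors of the quadrilaterals around the rim edges. We can therefore cross all centers at once, or flip all rim edges at once. Both operations commute with $G$.

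\subsection{A four-dimensional family of coordinates}

Suppose that all face vertices have coordinate $z$, that all rim vertices have coordinate $f$, and that the radial vertices at distance $k$ from the center have coordinate $e_k$. Assume that $e_k$ is affine in $k$, and write
\[
e_k=X-\tfrac{N-2}2z+\left(k-\tfrac N2\right)\omega,\qquad f=Y-\tfrac{N-2}2z .
\]

\begin{lem}\label{four}
The changes of seed of Proposition \ref{pop} and Lemma \ref{flip} preserve this family. They fix $z$ and act by
\[
\text{crossing: }(X,Y,\omega)\mapsto(-X,\,Y+2X,\,\omega),\qquad
\text{flip: }(X,Y,\omega)\mapsto(X+Y,\,-Y,\,z-\omega).
\]
\end{lem}

\begin{proof}
A change of seed acts linearly on coordinates. Each radial edge is a gaining side of exactly one quadrilateral, at its end which is not a center. This end is a center after the flip. So Lemma \ref{flip} gives
\[
e'_k=e_{N-k}+f+(k-1)z,\qquad f'=-f-(N-2)z,
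\]
which is the second formula.

For the crossing, we must show that
\begin{equation}\label{cross}
e'_k=-e_{N-k}-(N-2)z,\qquad f'=f+e_k+e_{N-k}+(N-2)z .
\end{equation}
If $\omega=0$, this is Proposition \ref{pop}, since a rim vertex is $(N,i)$ for one center and $(N,N-i)$ for another.

For general $\omega$, take the current seed as standard basis. Let $L_P$ be the automorphism of the lattice sending it to the seed obtained by crossing the center $P$. It preserves the skew form, and $L_P-\mathrm{id}$ takes values in the span of the star of $P$. The image of a face vertex of the star is sign coherent and has coordinate $1$ in Proposition \ref{pop}, so it is a single face vertex. Hence $z'=z$.

A vector $u$ of the kernel which is supported in the star of $P$ is a combination of the $C_{P,k}$. Indeed, let $k$ be the largest distance to $P$ in its support. Pairing $u$ with the vertices $(k+1,i)$, $1\leq i\leq k$, shows that $u$ is constant on the $k$-th cycle. We subtract a multiple of $C_{P,k}$ and repeat.

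This applies to $L_PC-C$ for every $C$ in the kernel. So the change in the value of $C$ depends only on the values of the $C_{P,k}$ at the centers. Up to constant factors, the values of the cycles around a center and around another puncture are respectively
\[
\alpha_k=e_k+(k-1)z,\qquad\beta_k=e_{N-k}+f+2(k-1)z .
\]
Every affine sequence $(\alpha_k)$ occurs with $\omega=0$. In that case \eqref{cross} says that $\alpha'_k=-\alpha_{N-k}$ and $\beta'_k=\beta_k$. These relations therefore hold for every $\omega$. The new coordinates are $G$-invariant, so these relations determine them and give \eqref{cross}.
\end{proof}

\subsection{Construction of the line}

\begin{prop}\label{cover}
There is a $G$-invariant line for $Q_N(\widetilde T)$ which leads from the standard seed to its negative.
\end{prop}

\begin{proof}
For small $\varepsilon>0$, take
\[
X=-t,\qquad Y=6-t,\qquad z=\varepsilon(7-t),\qquad\omega=\tfrac43\varepsilon t .
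\]
All coordinates are strictly decreasing, so this is a line. By Lemma \ref{four}, crossing, flipping, crossing and flipping give the following values.
\[
\begin{array}{c|c|c|c|c}
\text{time}&\text{operation}&X&Y&\omega\\ \hline
0&\text{crossing}&t&6-3t&\frac43\varepsilon t\\
2&\text{flip}&6-2t&3t-6&\frac73\varepsilon(3-t)\\
3&\text{crossing}&2t-6&6-t&\frac73\varepsilon(3-t)\\
6&\text{flip}&t&t-6&\frac43\varepsilon t
\end{array}
\]
Note that $\omega$ vanishes at the time of each crossing.

We check that the line does lead through these seeds. Let $t_0\in\{0,2,3,6\}$. Before the operation at $t_0$, one of $X,Y$ equals $-\kappa(t-t_0)$ with $\kappa>0$, and the other is positive at $t_0$. Put
\[
\zeta=\varepsilon(7-t_0),\qquad\tau=\frac{\kappa(t-t_0)}{\zeta}+\frac{N-2}2,
\]
and divide all coordinates by $\zeta$. As $\varepsilon\to0$, uniformly for $\tau\in[-1,N-1]$, the face coordinates tend to $1$. The coordinates of the edges concerned by the operation tend to $-\tau$; for a crossing, this uses $\omega(t_0)=0$. The other coordinates tend to $+\infty$.

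By openness, Proposition \ref{pop} or Lemma \ref{flip} applies on this window for small $\varepsilon$. Between two windows, the coordinates are affine and positive at both ends, so they are positive. We now fix $\varepsilon$ small.

After the last flip, the edge coordinates are increasing and are close to $7$ or $1$ at $t=7$. The face coordinates all vanish at $t=7$. In this last seed, add $\varepsilon\delta(2i-k)$ to the coordinate of each face vertex $(k,i)$, where $k$ is measured from the center. This is a $G$-invariant perturbation of the line. For small $\delta>0$, it does not affect the previous steps.

Put $t=7+\delta\tau$ and divide by $\varepsilon\delta$. Lemma \ref{tri} then applies in all triangles at once. It changes the edge coordinates by bounded combinations of face coordinates, whose speed is $\varepsilon$, so they remain increasing. All coordinates are now increasing, so all vectors of the final seed lie in $-\N^I$.
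\end{proof}

\begin{rem}
The four operations have a flat model. Take one copy of a parallelogram for each edge of the map, and glue a half-infinite cylinder along the sides surrounding each puncture. The saddle connections of the resulting quadratic differential are the sides and the diagonals. The two directions of sides correspond to the crossings, and the two directions of diagonals to the flips. Making $z$ small amounts to working near the lift of this differential to rank $N$, in the sense of \cite{GMN}.
\end{rem}

\section{Descent}

The events above cannot in general be performed on $S$ itself, where the quiver would acquire loops and $2$-cycles. We use instead a folding argument for the Donaldson--Thomas transformation.

\subsection{Factorization by slopes}

Let $\mathcal G_I$ be the group of continuous automorphisms of $\mathbb Q[[y_v:v\in I]]$ of the form $y_v\mapsto y_vf_v$ with $f_v(0)=1$. Its Lie algebra is graded by $\N^I\setminus\{0\}$.

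Given a line, let $\mathcal G_I(s)$ be the subgroup for which the $f_v-1$ only contain monomials $y^c$ with $c$ of slope $s$. By induction on the degree, every element of $\mathcal G_I$ is in a unique way a product of elements of the $\mathcal G_I(s)$, ordered with slopes increasing from right to left. The product may be infinite.

For nonzero $c\in\N^I$, define $K_c(y^u)=y^u(1+y^c)^{\langle c,u\rangle}$. We use two known results.

\medskip
\noindent\textbf{(S)} Each quiver $Q$ has a canonical element $\Theta_Q\in\mathcal G_I$ with the following property. If the run of a generic line begins with mutations at $c_1,\dots,c_r$, then the factors of $\Theta_Q$ up to the slope of $c_r$ are $K_{c_1},\dots,K_{c_r}$. If the run stops there, there are no other factors.

The element $\Theta_Q$ is the product of wall-crossings from the positive to the negative chamber of the cluster scattering diagram. The statement follows from the consistency of this diagram and the fact that cluster cones are among its chambers, see \cite[Sections 1 and 2]{GHKK} and \cite{Mu}. When $Q$ has a reddening sequence, composing $\Theta_Q$ with $y_v\mapsto y_v^{-1}$ gives the cluster Donaldson--Thomas transformation.

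\medskip
\noindent\textbf{(GS)} Let $S$ be closed, with $\mu\geq2$ and $g+\mu\geq3$. Then $Q_N(T)$ has a reddening sequence. In Fock--Goncharov coordinates, its cluster Donaldson--Thomas transformation is the involution $*\circ\mathbf w_0$ of the space of framed $PGL_N$-local systems \cite[Theorem 1.3]{GS}. Here $*$ is duality, and $\mathbf w_0$ reverses the order of the eigenlines of the monodromy at each puncture.

\medskip
The choice between a quiver and its opposite in these statements amounts to a choice of orientation of $S$, and plays no role below.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Q=Q_N(T)$ and $\widetilde Q=Q_N(\widetilde T)$, with vertex sets $\widetilde I$ and $I=\widetilde I/\Gamma$. An element of $\mathcal G_{\widetilde I}$ commuting with $\Gamma$ preserves the ideal generated by the $y_{\gamma v}-y_v$. It thus induces an element of $\mathcal G_I$. Call this homomorphism $\pi$.

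We first show that
\begin{equation}\label{fold}
\pi(\Theta_{\widetilde Q})=\Theta_Q .
\end{equation}
The pullback to $\widetilde S$ of a framed local system with coordinates $(y_v)_{v\in I}$ has the corresponding $\Gamma$-invariant coordinates. Pullback commutes with duality. It also commutes with $\mathbf w_0$ at generic points, since a generic matrix and its powers have the same eigenlines. Both $S$ and $\widetilde S$ satisfy the hypotheses of (GS), and \eqref{fold} follows.

The line of Proposition \ref{cover} is $\Gamma$-invariant, so it is the lift of a line for $Q$. Choose a generic line $x$ for $Q$ close to the latter. By openness, its lift $\widetilde x$ still leads from the standard seed to its negative.

The runs of the generic lines close to $\widetilde x$ belong to a finite list. For such a line close enough to $\widetilde x$, the mutated vectors therefore have weakly increasing $\widetilde x$-slopes. By (S), the factorization of $\Theta_{\widetilde Q}$ for $\widetilde x$ has finitely many nontrivial factors.

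The group $\Gamma$ preserves $\Theta_{\widetilde Q}$ and the slopes. By uniqueness, each factor commutes with $\Gamma$. Applying $\pi$ and \eqref{fold}, we find that the factorization of $\Theta_Q$ for $x$ has finitely many nontrivial factors.

By (S), each mutation in the run of $x$ contributes a factor $K_c$, and these factors have distinct slopes. Such a factor is trivial only if the mutated vertex is isolated. An isolated vertex stays isolated and is mutated at most once. Hence the run of $x$ is finite, and it is a linear maximal green sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a nondegenerate potential, a maximal green sequence corresponds to a maximal chain of torsion classes \cite{Ke,Ng,DK}. Precisely, there are representations $M_1,\dots,M_r$, whose dimension vectors are the mutated vectors, such that:\\
- $\operatorname{End}(M_i)$ is the ground field, $\operatorname{Ext}^1(M_i,M_i)=0$, and $\operatorname{Hom}(M_i,M_j)=0$ for $i<j$;\\
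- every representation has an increasing filtration whose $i$-th quotient is a direct sum of copies of $M_i$.\\
The numbering is that of the sequence or the reverse one, according to the convention for representations.

Take the sequence of Theorem \ref{main}, with its line $a-tm$. For one choice of sign, the central charge $Z=\pm a+\sqrt{-1}\,m$ gives strictly decreasing phases to $M_1,\dots,M_r$. If the filtration of a representation has two nonzero quotients, its first nonzero term has a larger phase than the representation. Hence every stable representation is one of the $M_i$.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[A1]{A1} M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi, C. Vafa, \textit{BPS quivers and spectra of complete $\mathcal N=2$ quantum field theories}, arXiv:1109.4941.

\bibitem[A2]{A2} M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi, C. Vafa, \textit{$\mathcal N=2$ quantum field theories and their BPS quivers}, arXiv:1112.3984.

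\bibitem[BS]{BS} T. Bridgeland, I. Smith, \textit{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015).

\bibitem[Bu]{Bu} E. Bucher, \textit{Maximal green sequences for cluster algebras associated to orientable surfaces with empty boundary}, Arnold Math. J. 2 (2016).

\bibitem[BM]{BM} E. Bucher, M. Mills, \textit{Maximal green sequences for cluster algebras associated with the $n$-torus with arbitrary punctures}, J. Algebraic Combin. 47 (2018).

\bibitem[DK]{DK} L. Demonet, B. Keller, \textit{A survey on maximal green sequences}, arXiv:1904.09247.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \textit{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).

\bibitem[FG]{FG} V. Fock, A. Goncharov, \textit{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \textit{Cluster algebras II: finite type classification}, Invent. Math. 154 (2003).

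\bibitem[FP]{FP} C. Fraser, P. Pylyavskyy, \textit{Tensor diagrams and cluster combinatorics at punctures}, arXiv:2107.13069.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore, A. Neitzke, \textit{Spectral networks and snakes}, Ann. Henri Poincar\'e 15 (2014).

\bibitem[GS]{GS} A. Goncharov, L. Shen, \textit{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018), arXiv:1602.06479.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \textit{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Ig]{Ig} K. Igusa, \textit{Linearity of stability conditions}, Comm. Algebra 48 (2020).

\bibitem[IIO]{IIO} R. Inoue, T. Ishibashi, H. Oya, \textit{Cluster realizations of Weyl groups and higher Teichm\"uller theory}, arXiv:1902.02716.

\bibitem[Ke]{Ke} B. Keller, \textit{On cluster theory and quantum dilogarithm identities}, arXiv:1102.4148.

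\bibitem[La]{La} S. Ladkani, \textit{On cluster algebras from once punctured closed surfaces}, arXiv:1310.4454.

\bibitem[Mu]{Mu} G. Muller, \textit{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem[Ng]{Ng} K. Nagao, \textit{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013).

\bibitem[Nk]{Nk} T. Nakanishi, \textit{Periodicities in cluster algebras and dilogarithm identities}, in Representations of algebras and related topics, EMS, 2011.

\bibitem[Sp]{Sp} D. Speyer, \textit{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007).

\bibitem[Xi]{Xi} D. Xie, \textit{BPS spectrum, wall crossing and quantum dilogarithm identity}, arXiv:1211.7071.

\end{thebibliography}
\end{document}
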